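\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\id}{{\rm id}}
\newcommand{\relP}{\simeq_P}

\begin{document}

\title{Lie-framed $T^p$ in $\RR^{p+2}$ and exact realization of DE attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Liu, Wang and Yao showed that some power of any expanding endomorphism
of $T^p$ is realized, on a DE attractor, by a compactly supported
diffeomorphism of $\RR^{p+2}$. We determine when no power is needed: the
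endomorphism given by an expanding integer matrix $A$ is itself realized if
and only if $p\geq4$ or $\det A\cdot\det(A-I)$ is even. The main step is to
construct, for every $p\geq4$, a smooth embedding
$T^p\hookrightarrow\RR^{p+2}$ over which all of $\SL(p,\ZZ)$ extends. This
disproves a conjecture of the same authors. We also show that no nilmanifold
other than a torus gives a DE attractor in $\RR^{p+2}$.
\end{abstract}

2020 AMS subject class 37D45 57R40 57R67

\section{Introduction}

Among the basic sets described by Smale in \cite{Sm} are the attractors
derived from expanding maps, or DE attractors. Such an attractor is defined
by a self-embedding of a disk bundle, and it is a separate question whether
that self-embedding comes from a diffeomorphism of a given manifold. For tori
in Euclidean space the smallest possible codimension is two (\cite{JWZ}), and
there the question belongs to knot theory. In this paper we answer it for all
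expanding endomorphisms of tori. Manifolds and embeddings are smooth unless
stated otherwise.

\begin{definition}
Let $\phi:M\to M$ be an expanding map of a closed connected $p$-manifold, and
let $E\to M$ be a Euclidean $q$-disk bundle.

(1) A \emph{hyperbolic bundle embedding} lifting $\phi$ is an embedding
$e:E\to{\rm Int}\,E$ which covers $\phi$ and acts on each fiber as a
similarity of a fixed ratio $r<1$. The set $\bigcap_{i\geq0}e^i(E)$ is a
\emph{DE attractor of type $(p,q)$}.

(2) The map $\phi$ is \emph{exactly realized} in $\RR^{p+q}$ if for some such
$E$ and $e$ there are an embedding $j:E\to\RR^{p+q}$ and a compactly supported
diffeomorphism $f$ of $\RR^{p+q}$ with $f\circ j=j\circ e$.
\end{definition}

In that case $f$ acts on the attractor as the shift of the inverse limit of
$\phi$. An integer matrix $A$ is \emph{expanding} if all its eigenvalues have
modulus greater than $1$. It then defines an expanding endomorphism $\phi_A$
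of $T^p=\RR^p/\ZZ^p$, and every expanding map of $T^p$ is topologically
conjugate to one of these (\cite{Shu}).

Ding, Wang and Yao exactly realized $\phi_A$ in $\RR^{p+2}$ for diagonal $A$
(\cite[Theorem 3.1]{DWY}). Ding, Liu, Wang and Yao realized a DE attractor in
$\RR^{p+2}$ for every expanding $A$ (\cite[Theorem 1.4]{DLWY1}). Their
diffeomorphism covers a power $\phi_A^d$, or $\phi_A^{2d}$ when $\det A<0$,
where $d\leq2^p-1$ comes from a pigeonhole argument. We remove the power
whenever this is possible.

\begin{theorem}\label{main}
Let $A$ be an expanding $p\times p$ integer matrix, $p\geq1$. Then $\phi_A$
is exactly realized in $\RR^{p+2}$ if and only if $p\geq4$ or
$\det A\cdot\det(A-I)$ is even.
\end{theorem}

The product is always even when $p=1$, so exceptions occur only for $p=2,3$.
In these two dimensions the bound $2^p-1$ is attained.

\begin{cor}\label{powers}
Let $p=2$ or $3$, and let $A$ be expanding with $\det A\cdot\det(A-I)$ odd.
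Then $\phi_A^d$ is exactly realized in $\RR^{p+2}$ if and only if $2^p-1$
divides $d$.
\end{cor}

The companion matrices of $t^2-t+3$ and $t^3-t-3$ are examples.

To see where the parity comes from, compare the translation-invariant framing
of $T^p\times D^2$ with the framing of $\RR^{p+2}$. Along loops they differ
by a class $v\in H^1(T^p;\ZZ_2)$, which records the induced spin structure
studied in \cite{DLWY2}. The unknotted tori of \cite{DLWY1} give exactly the
nonzero classes, and they suffice when $\det A\cdot\det(A-I)$ is even. When
the product is odd, an exact realization forces $v=0$. For $p=2,3$ the two
framings must then agree stably. This is impossible, because the invariant
framing of $T^p$ represents the nonzero element $\eta^p$ of the stable stem,
while an embedded torus bounds a framed Seifert hypersurface.

Since $\eta^4=0$, this obstruction disappears for $p\geq4$. One still has to
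find an embedding with $v=0$ which has enough symmetries. The key ingredient
is the following.

\begin{theorem}\label{extend}
For every $p\geq4$ there is an embedding $T^p\hookrightarrow\RR^{p+2}$ over
which every automorphism in $\SL(p,\ZZ)$ extends to a compactly supported
diffeomorphism of $\RR^{p+2}$.
\end{theorem}

For the standard torus the extendable automorphisms have index $2^p-1$
(\cite{DLWY1,DLWY2}). It was conjectured in \cite[Conjecture 1.10]{DLWY2}
that for every smooth embedding $T^p\hookrightarrow\RR^{p+2}$, some
orientation-preserving homeomorphism of $T^p$ has no extension to an
orientation-preserving homeomorphism of $\RR^{p+2}$.

\begin{cor}\label{conj}
This conjecture is false for every $p\geq4$.
\end{cor}

Finally, the torus cannot be replaced by another nilmanifold, even if powers
are allowed.

\begin{prop}\label{nil}
If an expanding map of a closed orientable $p$-manifold $M$ is exactly
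realized in $\RR^{p+2}$, then every nilpotent subgroup of $\pi_1(M)$ is
abelian. In particular, if $M$ is a nilmanifold then it is a torus.
\end{prop}

We do not treat flat manifolds with nontrivial holonomy.

Our strategy for $p\geq4$ is to alter the attaching map of the top cell in the
exterior of the standard torus, and to turn the resulting Poincar\'e pair into
a manifold by surgery. Passing from a homotopy-theoretic exterior to an
embedding in this way goes back to Browder (\cite{Br}). For $p=4$ the torus so
obtained satisfies a uniqueness statement, which gives all its symmetries at
once. For $p=5,6$ uniqueness holds up to a small finite ambiguity, which
elementary group theory removes. Higher dimensions follow by spinning. The
cables, the use of the Smith normal form and the symmetries of the standard
torus are taken from \cite{DWY,DLWY1}. Our obstruction refines the spin
obstruction of \cite{DLWY2}; see \cite{WW} for the corresponding extension
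criterion for diffeomorphisms of surfaces.

In Section \ref{Sec-unknotted} we treat the matrices with
$\det A\cdot\det(A-I)$ even. In Section \ref{Sec-obstruction} we establish
the obstructions. In Section \ref{Sec-Lie} we study tori with the invariant
framing through their exteriors. In Section \ref{Sec-realization} we prove
Theorems \ref{main} and \ref{extend} and their corollaries.

\section{Realizing expanding maps with unknotted tori}\label{Sec-unknotted}

In this section we fix notation and realize $\phi_A$ when
$\det A\cdot\det(A-I)$ is even. From now on $n=p+2$, $D^2$ is the unit disk
of $\CC$, $E=T^p\times D^2$ and $P=\partial E$. The coordinates of $T^p$, and
their classes in $H^1(T^p;\ZZ)$, are $x_1,\dots,x_p$. Matrices act on column
vectors, and $E_{ik}$ denotes a matrix unit.

\begin{definition}
A \emph{framed torus} is an orientation-preserving embedding $j:E\to\RR^n$
such that every loop in $j(T^p\times\{1\})$ has linking number zero with the
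\emph{core} $j(T^p\times\{0\})$. Two framed tori are \emph{equivalent},
written $j\sim j'$, if $j'=f\circ j$ for a compactly supported diffeomorphism
$f$ of $\RR^n$.
\end{definition}

The normal bundle of a closed orientable $p$-manifold in $\RR^n$ is trivial,
and its oriented trivializations differ by classes in $H^1$. So any embedding
of $T^p$ is the core of a framed torus, unique up to isotopy. Isotopic framed
tori are equivalent.

Consider an embedding $e:E\to E$ of the form
\begin{equation}\label{form}
e(x,z)=\big(Ax,\ c(x)+r\,h(x)\,z^{\pm}\big).
\end{equation}
Here $A$ is a nonsingular integer matrix, $c:T^p\to\CC$, $h:T^p\to S^1$ and
$0<r\leq1$. We put $z^+=z$, $z^-=\bar z$ and take the sign of $\det A$, so
that $e$ preserves orientation. A map $F$ into $\CC\setminus\{0\}$ has a class
$[F]$ in first cohomology.

\begin{lemma}\label{linking}
Let $j$ be a framed torus. Then $j\circ e$ is a framed torus if and only if
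$$[h]+\sum_{0\neq k\in\ker\phi_A}[\,c-c(\cdot+k)\,]=0 .$$
\end{lemma}

\begin{proof}
On $E\setminus e(T^p\times\{0\})$ let $F(y,w)=\prod_{Ax=y}(w-c(x))$. The
first homology of this space is generated by a meridian and by loops in
$T^p\times\{1\}$. Both $[F]$ and the linking number with the core of
$j\circ e$ are $\pm1$ on the meridian and vanish on those loops. For the
linking number, this is because the new core is homologous in $j(E)$ to a
multiple of the old one. So the two classes agree up to sign. Now evaluate
$F$ on $x\mapsto e(x,s)$ for small $s>0$.
\end{proof}

For $U\in\GL(p,\ZZ)$ put $e_U(x,z)=(Ux,z^\pm)$, so that
$e_U\circ e_{U'}=e_{UU'}$. For $m\geq2$ put
$\Delta_m={\rm diag}(m,1,\dots,1)$ and define the $(m,1)$-cable
$$b_m(x,z)=\Big(\Delta_mx,\ \frac{\zeta}{2}+\frac{\zeta^{1-m}z}{4m}\Big),
\qquad\zeta=\exp(2\pi ix_1).$$
Both satisfy the condition of Lemma \ref{linking}. A \emph{model lift} of $A$
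is a composition of maps $e_U$ and $b_m$ which covers $\phi_A$. By the Smith
normal form every nonsingular $A$ has one, and when $\det A$ is odd only odd
$m$ occur. If $A$ is expanding, a model lift is a hyperbolic bundle
embedding. Thus $\phi_A$ is exactly realized as soon as $j\circ e\sim j$ for
some framed torus $j$ and some model lift $e$ of $A$.

We next recall spinning. Let $\rho:S^1\to\SO(n)$ be the loop of rotations of
a coordinate plane. Let $\Phi_1:\RR^n\times S^1\to\RR^{n+1}$ be the
orientation-preserving embedding obtained by identifying $\RR^n$ with an open
half-hyperplane and revolving it about its boundary. Put
$\Phi_0(w,y)=\Phi_1(\rho(y)w,y)$. The derivative of $\Phi_a$ along $S^1$
represents $a\in\ZZ_2=\pi_1\SO(n+1)$. For a framed torus $j$ define
$$\sigma_aj\,(x,y,z)=\Phi_a(j(x,z),y),\qquad (x,y)\in T^p\times S^1 .$$
This is a framed torus, since a Seifert hypersurface spins to a Seifert
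hypersurface. Its equivalence class depends only on $a$ and the class of $j$.
In particular $j\circ e\sim j$ implies
$\sigma_aj\circ(e\times\id)\sim\sigma_aj$.

Let $o_1$ be a round unknot in $\RR^3$ with its rotationally symmetric
framing, and let $o_p=\sigma_1o_{p-1}$. The core of $o_p$ is the standard
unknotted torus of \cite[Example 3.1]{DLWY1}, and it lies in a hyperplane. We
use the following result, in the form in which it is proved there.

\begin{theorem}[{\cite[Theorem 1.5, Lemma 3.13, Proposition 4.4]{DLWY1}}]
\label{stab}
If all column sums of $U\in\SL(p,\ZZ)$ are odd, then $o_p\circ e_U\sim o_p$.
\end{theorem}

Let $R={\rm diag}(-1,1,\dots,1)$. The unknot is invertible and its
$(m,1)$-cable is unknotted. After spinning this gives
\begin{equation}\label{cable}
o_p\circ e_R\sim o_p,\qquad o_p\circ b_m\sim o_p .
\end{equation}
So Theorem \ref{stab} also holds for $U\in\GL(p,\ZZ)$. For a nonzero row
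vector $v\in\ZZ_2^p$, choose $U$ with $(1,\dots,1)U=v$ modulo $2$ and put
$j_v=o_p\circ e_U$. Then $j_v$ is well defined up to equivalence, and
$j_v\circ e_U\sim j_{vU}$ for all $U$.

\begin{lemma}\label{cablev}
For $v\neq0$ and $m\geq2$ there is a model lift $e$ of $\Delta_m$ with
$j_v\circ e\sim j_{v'}$, where $v'=v$ if $m$ is odd, and $v'_1=1$ if $m$ is
even.
\end{lemma}

\begin{proof}
Write $o_p=\Phi\circ(o_1\times\id)$ with $\Phi:\RR^3\times T^{p-1}\to\RR^n$.
If $v_1=1$, we may take $j_v=o_p\circ e_S$ for a shear
$S=I+\sum_{i>1}k_iE_{1i}$. The shear is induced by rotating the fibers
$\RR^3$ about the axis of $o_1$. So $j_v=\Phi'\circ(o_1\times\id)$ for another
embedding $\Phi'$. Applying $o_1\circ b_m\sim o_1$ in each fiber gives
$j_v\circ b_m\sim j_v$.

If $v_1=0$, choose $i$ with $v_i=1$ and let $S=I+E_{i1}$. Then $(vS)_1=1$ and
$\Delta_m=S\Delta_mS^{-m}$. By the first case, the lift
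$e=e_S\circ b_m\circ e_{S^{-m}}$ gives $v'=vS^{1-m}$, as required.
\end{proof}

\begin{prop}\label{even}
If $A$ is expanding and $\det A\cdot\det(A-I)$ is even, then $\phi_A$ is
exactly realized in $\RR^{p+2}$.
\end{prop}

\begin{proof}
Suppose $\det A$ is odd. Then $\det(A-I)$ is even, so $vA=v$ for some
$v\neq0$. Applying Lemma \ref{cablev} factor by factor gives a model lift $e$
of $A$ with $j_v\circ e\sim j_{vA}=j_v$.

Suppose $\det A$ is even. Conjugation in $\GL(p,\ZZ)$ does not affect the
statement, so we may assume that the first column of $A$ is even. Then
$A=A'\Delta_2$ with $A'$ integral. Fix $v$ with $v_1=1$. By Lemma
\ref{cablev} there are model lifts $e'$ of $A'$ and $e''$ of $\Delta_2$ with
$$j_v\circ e'\sim j_{v'},\qquad j_{v'}\circ e''\sim j_{v''},\qquad v''_1=1 .$$
Choose $S=I+\sum_{i>1}k_iE_{1i}$ with $v''S=v$. Since
$S^{-2}\Delta_2S=\Delta_2$, the map
$e=e'\circ e_{S^{-2}}\circ e''\circ e_S$ is a model lift of $A$. Since
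$S^2\equiv I$ modulo $2$, we get $j_v\circ e\sim j_v$.
\end{proof}

\section{Obstructions to realization}\label{Sec-obstruction}

In this section we prove the necessity in Theorem \ref{main}, and Proposition
\ref{nil}.

In the standard coordinates of $E$ and $\RR^n$, the derivative of a framed
torus $j$ along the core is a map $T^p\to\GL^+(n,\RR)$. Let $\theta(j)$ be its
class in the abelian group $[T^p,\SO]$. It is invariant under equivalence,
because $\RR^n$ is contractible. The inclusion $\SO(2)\subset\SO$ induces a
homomorphism $\lambda:H^1(T^p;\ZZ)\to[T^p,\SO]$ with $2\lambda=0$. For $e$ as
in (\ref{form}), the chain rule gives
\begin{equation}\label{theta}
\theta(j\circ e)=\phi_A^*\theta(j)+\lambda[h],\qquad
\theta(\sigma_aj)=\theta(j)+a\,\lambda(x_{p+1}).
\end{equation}
In particular $\theta(o_p)=\lambda(x_1+\dots+x_p)$.

\begin{definition}
A framed torus $j$ is \emph{Lie-framed} if $\theta(j)=0$. The \emph{Lie
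framing} of $P$ is the stable framing restricted from the product framing of
$E$.
\end{definition}

By (\ref{theta}), Lie-framed tori remain so under $\sigma_0$ and under model
lifts of matrices of odd determinant.

\begin{prop}\label{obstruction}
If $p=2$ or $3$ and $\det A\cdot\det(A-I)$ is odd, then $\phi_A$ is not
exactly realized in $\RR^{p+2}$.
\end{prop}

\begin{proof}
Suppose $f\circ j=j\circ e$. Trivialize the disk bundle so that $j$ is a
framed torus. Then $e$ has the form (\ref{form}), and $j\circ e=f\circ j$ is
a framed torus with $\theta(j\circ e)=\theta(j)$. In the sum of Lemma
\ref{linking} the terms for $k$ and $-k$ are equal, since the two functions
differ by a sign and a translation. As $\ker\phi_A$ has odd order, $[h]$ is
divisible by $2$. Hence $\phi_A^*\theta(j)=\theta(j)$.

The class $v\in H^1(T^p;\ZZ_2)$ which $\theta(j)$ induces on fundamental
groups therefore satisfies $vA=v$, so $v=0$. As $\pi_2(\SO)=0$, the class
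$\theta(j)$ is trivial on the $2$-skeleton. For $p=2$ it is thus zero. For
$p=3$ it lies in the subgroup $\pi_3(\SO)\cong\ZZ$ of $[T^3,\SO]$ given by
the top cell. On this subgroup $\phi_A^*$ is multiplication by
$\det A\neq1$, so again $\theta(j)=0$.

The projection $P\to\partial D^2$ extends to a map from the exterior of $j$
to $S^1$. A regular fiber is a compact hypersurface of $\RR^n$, and so it is
stably framed. Its boundary is $T^p$ with the translation-invariant framing,
because $\theta(j)=0$. This framed torus represents $\eta^p\in\pi_p^s$, which
is nonzero for $p\leq3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nil}]
The disk bundle is trivial, since $M$ is orientable. Let $\Gamma=\pi_1(M)$,
based at a fixed point of $\phi$. Then $\bigcap_k\phi_*^k\Gamma=1$, because
the lift of $\phi$ to the universal cover has a contracting inverse
(\cite{Shu}). The submanifold $e^k(M\times\{0\})$ meets each fiber in the
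same finite number of points. As in the theory of polynomial coverings
(\cite{Ha}), it defines a homomorphism from $\Gamma$ to a braid group which
lifts the monodromy of the covering $\phi^k$. So its kernel lies in
$\phi_*^k\Gamma$.

Braid groups are torsion free and embed in mapping class groups, whose
solvable subgroups are virtually abelian (\cite{BLM}). A torsion-free
nilpotent group which is virtually abelian is abelian. Hence a nilpotent
subgroup $N\leq\Gamma$ satisfies $[N,N]\subset\phi_*^k\Gamma$ for all $k$,
and is abelian.
\end{proof}

\section{Lie-framed $T^p$ in $\RR^{p+2}$ and their exteriors}\label{Sec-Lie}

In this section $p\geq4$. We first study the homotopy types of exteriors
relative to the boundary, and then pass to manifolds by surgery.

We write $\eta$ for the Hopf map and its suspensions, and use these facts from
\cite{To}. For $k\geq2$ the groups $\pi_4(S^k)$ and $\pi_5(S^k)$ are cyclic,
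generated by a power of $\eta$ (possibly the zeroth) when nonzero. The classes
$\eta,\eta^2,\eta^3$ are stably nonzero of order two. Also $\eta^4=0$ in
$\pi_7(S^3)$, and $\pi_4^s=\pi_5^s=0$.

For a framed torus $j$ let $X_j=S^n\setminus{\rm Int}\,j(E)$, with its
boundary identified with $P$ by $j$. The symbol $\relP$ denotes a homotopy
equivalence which is the identity on $P$. Let $X_j^\circ$ be $X_j$ minus an
open ball around $\infty$. Let $\omega_j\in\pi_{n-1}(X_j^\circ)$ be the class
of the new boundary sphere, on which we place the base point. Since $X_j$ has
boundary, $X_j^\circ\simeq X_j\vee S^{n-1}$, with $\omega_j$ corresponding to
$S^{n-1}$. We use this to regard $\pi_*(X_j)$ as a subgroup of
$\pi_*(X_j^\circ)$, with equality below degree $n-1$.

The elements $\alpha\circ\eta$ with $\alpha\in\pi_{n-2}(X_j)$ form a subgroup
$\Pi_j\subset\pi_{n-1}(X_j)$ of exponent two. For $\epsilon\in\Pi_j$ put
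$$X_j[\epsilon]=X_j^\circ\cup_{\omega_j+\epsilon}D^n .$$
This space contains $P$. It is homotopy equivalent to $X_j$, but in general
not relative to $P$.

\begin{definition}
Write $j\approx j'$ if there is an equivalence
$g:X_j^\circ\relP X_{j'}^\circ$ with $g_*\omega_j=\omega_{j'}+\epsilon$ for
some $\epsilon\in\Pi_{j'}$. A framed torus $j$ is \emph{admissible} if
$j\approx o_p$.
\end{definition}

This is an equivalence relation, implied by $\sim$. Gluing
$E\setminus{\rm Int}\,e(E)$ to both exteriors shows that $j\approx j'$
implies $j\circ e\approx j'\circ e$ for any model lift $e$, with $\epsilon$
replaced by its image in the larger exterior.

\begin{lemma}\label{wedge}
If $j$ is admissible then $X_j\simeq S^1\vee Y$, where $Y$ is a finite wedge
of spheres of dimensions between $2$ and $p$.
\end{lemma}

\begin{proof}
We may assume $j=o_p$. The core lies in an equator $S^{n-1}$ and cuts it into
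two connected pieces $M_+$ and $M_-$. Its complement in $S^n$ is homotopy
equivalent to the unreduced suspension of $M_+\sqcup M_-$, hence to
$S^1\vee\Sigma M_+\vee\Sigma M_-$. Let $Y$ be the suspension of the
$(p-1)$-skeleton of $T^p$, which is a wedge of spheres. By Mayer--Vietoris,
the sum of the two suspended inclusions $Y\to\Sigma M_+\vee\Sigma M_-$ is a
homology isomorphism. Both spaces are simply connected, so it is a homotopy
equivalence.
\end{proof}

To describe the exterior of a spun torus, put
$Z^\sharp=Z\times S^1\cup\{*\}\times D^2$ for a based space $Z$. Given
$\alpha:(D^k,\partial D^k)\to(Z,*)$, the restriction of $\alpha\times\id$ to
$\partial(D^k\times D^2)$ defines $s(\alpha)\in\pi_{k+1}(Z^\sharp)$. The
operation $s$ is natural in $Z$ and additive for $k\geq2$. It satisfies
$s(\alpha\circ\Sigma\xi)=s(\alpha)\circ\Sigma^2\xi$, as one sees by
representing $\Sigma\xi$ by the cone on $\xi$. For $k\geq2$ we have
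$(S^k)^\sharp\simeq S^k\vee S^{k+1}$.

\begin{lemma}\label{spin}
(1) For any framed torus $j$ of dimension at least $3$,
$\sigma_0j\approx\sigma_1j$.

(2) If $j\approx j'$ with difference $\epsilon$, then
$\sigma_aj\approx\sigma_aj'$ with difference
$s(\epsilon)+\kappa_a\,\epsilon\circ\eta$, for some $\kappa_a\in\{0,1\}$.

(3) If $j$ is admissible, then so are $\sigma_aj$ and $j\circ e$, for any
model lift $e$.
\end{lemma}

\begin{proof}
The exterior of $\sigma_aj$ is $X_j^\circ\times S^1\cup S^{n-1}\times D^2$.
The gluing map is the identity for $a=1$, and the Gluck twist determined by
$\rho$ for $a=0$. Choose a base point fixed by $\rho$. Removing the top cell
of $S^{n-1}\times D^2$ identifies $X_{\sigma_aj}^\circ$ with
$(X_j^\circ)^\sharp$, up to homotopy equivalence relative to $P\times S^1$.
The cell is attached along an element of
$\pi_n((S^{n-1})^\sharp)\cong\ZZ\oplus\ZZ_2$. For $a=1$ this element is
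$s(\id)$. For $a=0$ it has the same homology class, so it is $s(\id)$ or
$s(\id)+\eta$. Therefore
$$\omega_{\sigma_aj}=s(\omega_j)+\kappa_a\,\omega_j\circ\eta,\qquad
\kappa_1=0 .$$
This gives (1). Applying it to $g^\sharp$ gives (2), where we note that
$s(\alpha\circ\eta)=s(\alpha)\circ\eta$.

The first assertion of (3) follows. For the second, by (\ref{cable}) it
suffices to prove $o_p\circ e_U\approx o_p$ for all $U$. The matrices with
this property form a subgroup. It contains $R$ and the permutation matrices,
by (\ref{cable}) and Theorem \ref{stab}. It also contains $S=I+E_{p-1,p}$.
Indeed, translation of $x_{p-1}$ on $o_{p-1}$ is induced by the rotation of a
plane, so $o_p\circ e_S\sim\sigma_0o_{p-1}\approx o_p$. These matrices
generate $\GL(p,\ZZ)$.
\end{proof}

\begin{lemma}\label{poincare}
Let $j'$ be admissible and $\epsilon\in\Pi_{j'}$.

(1) $(X_{j'}[\epsilon],P)$ is a Poincar\'e pair of dimension $n$.

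(2) For a framed torus $j$, one has $X_j\relP X_{j'}[\epsilon]$ if and only
if there is an equivalence $X_j^\circ\relP X_{j'}^\circ$ taking $\omega_j$ to
$\omega_{j'}+\epsilon$.
\end{lemma}

\begin{proof}
(1) Write $\epsilon=\alpha\circ\eta$, $X=X_{j'}$ and $Q=X_{j'}[\epsilon]$,
and use coefficients in $\ZZ[\pi_1]$. The pairs $(X,P)$ and $(Q,P)$ have the
same cellular chain complex, which gives duality in degrees $0$ and $n$. Both
map, relative to $X_{j'}^\circ$, into $Q^+=X\cup_\epsilon D^n$. These maps
induce isomorphisms on absolute and relative homology and cohomology below
degree $n$. The images of the two fundamental classes differ by the image of
the top class of $S^{n-2}\cup_\eta D^n$, under a map extending $\alpha$. As
$n>4$, cap product with that class is zero on $H^k$ for $0<k<n$. So duality
for $(Q,P)$ in these degrees follows from duality for $(X,P)$.

(2) The ``if'' part is clear. Conversely, an equivalence $X_j\relP Q$ has
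degree one and is an isomorphism on $\pi_1$. Make it transverse to the center
of the top cell. By Hopf's argument, preimages of opposite signs cancel in
pairs along arcs, until one is left. We obtain a map
$X_j^\circ\to X_{j'}^\circ$ taking $\omega_j$ to $\omega_{j'}+\epsilon$. It is
a homotopy equivalence by the five lemma for the universal covers.
\end{proof}

For admissible $j$, let $W_j\subset\pi_{n-1}(X_j)$ be the subgroup generated
by the Whitehead products $[\beta,\gamma]$ with $\beta\in\pi_k$,
$\gamma\in\pi_{n-k}$ and $1\leq k<n/2$. The case $k=1$ gives the elements
$t\gamma-\gamma$ with $t\in\pi_1$. All elements of $W_j$ are stably trivial.

\begin{lemma}\label{whitehead}
Let $j,j'$ be admissible and $\epsilon,\epsilon'\in\Pi_{j'}$. If
$X_j\relP X_{j'}[\epsilon]$ and $\epsilon-\epsilon'\in W_{j'}$, then
$X_j\relP X_{j'}[\epsilon']$.
\end{lemma}

\begin{proof}
Put $Q=X_{j'}[\epsilon']$. Lemma \ref{poincare} gives a map
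$g:X_j^\circ\to Q$ which is the identity on $P$, is an isomorphism on $\pi_k$
for $k<n/2$, and satisfies
$$g_*\omega_j=\epsilon-\epsilon'=-\sum_i[\beta_i,\gamma_i],\qquad
k_i=\dim\beta_i<n/2 .$$
By general position the $\beta_i$ are represented by disjoint embedded
spheres in the interior of $X_j^\circ$. Their normal bundles are stably
trivial of rank greater than $k_i$, hence trivial. We may assume that on each
tubular neighborhood $S^{k_i}\times D^{n-k_i}$ the map $g$ is the projection
followed by $\beta_i$.

Remove a ball from this neighborhood and redefine $g$ on the rest as follows.
Collapse the boundary of each normal disk, to obtain a punctured
$S^{k_i}\times S^{n-k_i}$. Retract this to $S^{k_i}\vee S^{n-k_i}$ and apply
$\beta_i\vee(\pm\gamma_i)$. With the appropriate sign, the boundary of the new
puncture is mapped to $[\beta_i,\gamma_i]$. Join all the punctures by arcs,
chosen to match the base paths. The boundary of the resulting single puncture
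is null-homotopic in $Q$. So we obtain a map $X_j\to Q$ which is the identity
on $P$.

This map has degree one and is an isomorphism on $\pi_1=\ZZ$. By Poincar\'e
duality it is onto on the homology of the universal covers. By Lemma
\ref{wedge} these homology groups are free $\ZZ[\ZZ]$-modules of the same
finite ranks. So the map is a homotopy equivalence.
\end{proof}

We record one source of elements of $W_j$. For classes $a,b$ of dimension at
least $2$,
\begin{equation}\label{etaW}
[a,b]\circ\eta^i\in W_j\quad\text{whenever $i\geq1$ and this element lies in
$\pi_{n-1}(X_j)$.}
\end{equation}
Indeed, suppose $\dim a\leq\dim b$. If $\dim b\geq3$ then
$[a,b]\circ\eta=[a,b\circ\eta]$, since $\eta$ is a suspension. If both
dimensions are $2$, the Barcus--Barratt formula (\cite{BB}) gives
$[a,b]\circ\eta=[a,b\circ\eta]\pm[b,[a,b]]$. In either case we get a sum of
products whose first factor has strictly smaller dimension than the second.
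Now iterate.

\begin{lemma}\label{hilton}
Let $j,j'$ be admissible and Lie-framed.

(1) If $p=4$, then $X_j\relP X_{j'}$.

(2) If $p=5$, then $X_j\relP X_{j'}[\gamma\circ\eta^4]$ for some
$\gamma\in\pi_2(X_{j'})$. Moreover $\gamma\mapsto\gamma\circ\eta^4$ induces a
homomorphism $H_2(X_{j'};\ZZ_2)\to\pi_6(X_{j'})/W_{j'}$.
\end{lemma}

\begin{proof}
Take $g:X_j^\circ\relP X_{j'}^\circ$ with
$g_*\omega_j=\omega_{j'}+\alpha\circ\eta$. Both exteriors inherit stable
framings from $S^n$, and both restrict to the Lie framing on $P$. So
$X_j^\circ\cup_PX_{j'}$ is a framed manifold, which maps to $X_{j'}$ by
$g\cup\id$. Its boundary is $S^{n-1}$ with the framing that extends over the
ball, mapped by $\alpha\circ\eta$. Hence $\alpha\circ\eta$ is stably trivial.

The universal cover of $X_{j'}$ is homotopy equivalent to the wedge of the
translates of $Y$. By Hilton's theorem (\cite{Hi}), $\alpha$ is a sum of terms
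$w\circ\xi_w$, where $w$ is a basic Whitehead product in the spheres of this
wedge and $\xi_w\in\pi_{n-2}(S^{\dim w})$. As $n-2\leq5$, each $\xi_w$ is a
multiple of a power of $\eta$. By (\ref{etaW}), the terms of weight at least
two contribute elements of $W_{j'}$ to $\alpha\circ\eta$. Translates are
identified modulo $W_{j'}$. Hence
$$\alpha\circ\eta\equiv\sum_y m_y\,\big(y\circ\eta^{\,n-1-\dim y}\big)
\pmod{W_{j'}},\qquad m_y\in\{0,1\},$$
where $y$ runs over the spheres of $Y$. Stable triviality forces $m_y=0$
whenever the exponent is at most $3$. For $p=4$ this covers all $y$, and for
$p=5$ it leaves only the $2$-spheres.

Let $p=5$. We have
$(\gamma+\gamma')\circ\eta=\gamma\circ\eta+\gamma'\circ\eta+[\gamma,\gamma']$.
So by (\ref{etaW}), $\gamma\circ\eta^4$ is additive in $\gamma$ modulo
$W_{j'}$. It is killed by $2$, and modulo $W_{j'}$ it is invariant under
$\pi_1$. It therefore factors through $H_2(X_{j'};\ZZ_2)$, and the remaining
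sum is congruent to a single $\gamma\circ\eta^4$. In both cases Lemma
\ref{whitehead} completes the proof.
\end{proof}

We turn to surgery. We use the surgery obstruction and the surgery exact
sequence relative to the boundary (\cite{Wa}), recalling that
${\rm Wh}(\ZZ)=0$. Shaneson's splitting (\cite{Sha}) is
$$L_m(\ZZ[\ZZ])\cong L_m(\ZZ)\oplus L_{m-1}(\ZZ),$$
where the second component is the obstruction on the preimage of a
hypersurface dual to the generator of $H^1$. For $m=6,7,8,9$ these groups are
$\ZZ_2,\ZZ_2,\ZZ,\ZZ$. We also use the following facts from \cite{KM}. There
are no exotic $6$-spheres, and $bP_8\cong\ZZ_{28}$. For $2\leq i\leq8$ the
image of $\pi_i(SG)$ in $\pi_i(G/O)$ is $\ZZ_2$ if $i=2,6,8$, and zero
otherwise. For $i=6$ it is generated by a framed manifold $K=S^3\times S^3$ of
Kervaire invariant one.

\begin{prop}\label{existence}
Let $p=4$ or $5$, let $j'$ be admissible, and let $\epsilon\in\Pi_{j'}$.
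Suppose that $P\subset X_{j'}$, with the Lie framing, represents the stable
class of $\epsilon$ in the framed bordism group $\Omega^{fr}_{n-1}(X_{j'})$.
Then there is an admissible Lie-framed torus $j$ with
$X_j\relP X_{j'}[\epsilon]$.
\end{prop}

\begin{proof}
We have
$\Omega^{fr}_{n-1}(X_{j'}^\circ)=\Omega^{fr}_{n-1}(X_{j'})\oplus\ZZ\,\omega_{j'}$.
The second component of the class of $P$ is $\pm\omega_{j'}$, by homology,
and the first is $\epsilon=-\epsilon$. So this class vanishes in
$Q=X_{j'}[\epsilon]$. A framed null-bordism is a degree one normal map to the
Poincar\'e pair $(Q,P)$ which is the identity on $P$. Its surgery obstruction
lies in $L_n(\ZZ[\ZZ])=\ZZ_2$. We can change it by adding $K$ when $n=6$, or
$S^1\times K\to S^1\subset Q$ when $n=7$. So we obtain a stably framed
manifold $X\relP Q$ which induces the Lie framing on $P$.

The manifold $E\cup_PX$ is simply connected, because $\pi_1(X)$ is generated
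by the meridian. It has the homology of $E\cup_PX_{j'}=S^n$, so it is a
homotopy sphere. For $n=6$ it is standard. For $n=7$ we make it standard by a
connected sum inside $X$ with its inverse. Removing a point of $X$ gives an
embedding $j:E\to\RR^n$. It is a framed torus, since $X\relP Q$. The product
framing of $E$ extends stably over this $\RR^n$, so $\theta(j)=0$. Finally
$j\approx j'$ by Lemma \ref{poincare}.
\end{proof}

\begin{prop}\label{uniqueness}
Let $j'$ be admissible and Lie-framed, and consider the Lie-framed tori $j$
with $X_j\relP X_{j'}$.

(1) If $p=4$ or $5$, all of them are equivalent to $j'$.

(2) Let $p=6$. Write $j_1\equiv j_2$ if there is an equivalence
$X_{j_1}\relP X_{j_2}$ with trivial normal invariant. These tori fall into at
most $2^7$ classes under $\equiv$, and each such class contains at most $28$
classes under $\sim$.
\end{prop}

\begin{proof}
Let $g:X_j\relP X=X_{j'}$. The stable framings agree on $P$, so the normal
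invariant of $g$ in $[X/P,G/O]$ lifts to $[X/P,SG]$. Under Atiyah duality the
lift corresponds to the class of $X_j\cup_P(-X)\to X$ in $\Omega^{fr}_n(X)$.
The space
$$X/P=S^n/j'(E)\simeq S^n\vee\Sigma T^p$$
is a wedge of spheres of dimensions at least $2$.

The restriction of the lift to the $2$-spheres is dual to the image of the
bordism class in $H_{n-2}(X;\pi_2^s)$. We remove it by a pinch map, following
Novikov (\cite{No}). For $\xi\in\pi_{n-2}(X)$, the composition of the pinch
$X_j\to X_j\vee S^n$ with $g\vee(\xi\circ\eta^2)$ is again an equivalence
relative to $P$. Its bordism class differs from the old one by the stable
class of $\xi\circ\eta^2$. All of $H_{n-2}(X)$ is spherical, by Lemma
\ref{wedge}. So we may assume that the normal invariant vanishes on the
$2$-spheres. It then has at most one $\ZZ_2$-component for each $6$-sphere and
each $8$-sphere of the wedge, and no others.

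For $n=6$ there is one such sphere, and its component is the surgery
obstruction in $L_6(\ZZ)$. For $n=7$ there is also one, the top cell of
$\Sigma T^5$. Its homology class is represented by a Seifert hypersurface, so
its component is the surgery obstruction in $L_7(\ZZ[\ZZ])\cong L_6(\ZZ)$.
Since $g$ is a homotopy equivalence, the normal invariant is trivial in both
cases. Thus $g$ is obtained from the identity of $X$ by the action of
$L_{n+1}(\ZZ[\ZZ])$ on the structure set.

For $n=6$ this action is trivial, since the generator is realized by
$S^1\times K$. For $n=7$ it is connected sum with elements of $bP_8$. So $X_j$
is diffeomorphic to $X\#\Sigma^7$ relative to $P$, for some homotopy sphere
$\Sigma^7$. Gluing back $E$ gives $S^7\cong S^7\#\Sigma^7$, so $\Sigma^7$ is
standard. In both cases there is an orientation-preserving diffeomorphism $f$
of $S^n$ with $f\circ j=j'$. By the disk theorem, applied in the connected
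exterior, we may make $f$ the identity near $\infty$. This proves (1).

For $n=8$ the wedge has six $6$-spheres and one $8$-sphere, leaving at most
$2^7$ normal invariants. The composition formula for normal invariants shows
that $\equiv$ is an equivalence relation, and that tori with the same normal
invariant in $[X/P,G/O]$ are related by it. The structures with trivial normal
invariant on a given exterior form one orbit of $L_9(\ZZ[\ZZ])\cong L_8(\ZZ)$.
The image of $\pi_8(G/O)$ in $L_8(\ZZ)$ has index $|bP_8|=28$. It acts
trivially, being realized by normal maps supported on $S^1\times D^7\times I$.
As above, tori which give the same structure are equivalent. This proves (2).
\end{proof}

\section{Extending automorphisms and realizing expanding maps for $p\geq4$}
\label{Sec-realization}

In this section we construct the symmetric tori, treating $p=4$, $p=5$ and
$p\geq6$ in turn, and then prove the main results.

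\begin{prop}\label{four}
There is an admissible Lie-framed torus $\ell_4$ of dimension $4$. It
satisfies $\ell_4\circ e\sim\ell_4$ for every model lift $e$ of a matrix of
odd determinant.
\end{prop}

\begin{proof}
Let $X=X_{o_4}\simeq S^1\vee Y$. With the framing inherited from $S^6$, the
boundary $P$ represents zero in $\Omega^{fr}_5(X)$. Since
$\theta(o_4)=\lambda(x_1+\dots+x_4)$, the Lie framing differs from this one by
a map $P\to S^1\to\SO$. We may concentrate the twist in a collar of a regular
fiber $N$ of $P\to S^1$. This shows that $P$ with the Lie framing represents
$\eta\cdot[N]$, where
$$[N]\in\Omega_4^{fr}(X)=\pi_4^s\oplus\pi_3^s\oplus\widetilde\pi_4^s(Y).$$
Multiplication by $\eta$ kills the first two summands, because
$\pi_5^s=\pi_4^s=0$. The map $\pi_4(Y)\to\widetilde\pi^s_4(Y)$ is onto. So
$\eta\cdot[N]$ is the stable class of some $\alpha\circ\eta$, and Proposition
\ref{existence} provides $\ell_4$.

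The torus $\ell_4\circ e$ is Lie-framed by (\ref{theta}), and admissible by
Lemma \ref{spin}. It is equivalent to $\ell_4$ by Lemma \ref{hilton} and
Proposition \ref{uniqueness}.
\end{proof}

For $p\geq5$ define $\ell_p=\sigma_0\ell_{p-1}$. These tori are admissible and
Lie-framed. Spinning Proposition \ref{four} gives
\begin{equation}\label{fiber}
\ell_p\circ e_R\sim\ell_p,\qquad \ell_p\circ b_m\sim\ell_p\ \ (m\text{ odd}),
\qquad\ell_p\circ e_{U\oplus I}\sim\ell_p\ \ (U\in\SL(4,\ZZ)).
\end{equation}

\begin{prop}\label{five}
Let $p=5$.

(1) If $\det A\cdot\det(A-I)$ is odd and $e$ is a model lift of $A$, then
$j\circ e\sim j$ for some framed torus $j$.

(2) There is a framed torus $j$ with $j\circ e_U\sim j$ for all
$U\in\SL(5,\ZZ)$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of equivalence classes of admissible Lie-framed
tori, and let $V=H_1(T^5;\ZZ_2)$. For any $j$, the map
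$w\mapsto w\times\partial D^2$ identifies $V$ with $H_2(X_j;\ZZ_2)$, by the
Thom isomorphism and the homology sequence of $(S^7,X_j)$. This identification
is preserved by maps which are the identity on $P$.

Given $[j]\in\mathcal K$ and $w\in V$, choose $\gamma\in\pi_2(X_j)$ with image
$w$. Both $\gamma\circ\eta^4$ and the Lie-framed $P$ represent zero in
$\Omega_6^{fr}(X_j)$. So Proposition \ref{existence} gives a Lie-framed torus
whose exterior is equivalent to $X_j[\gamma\circ\eta^4]$ relative to $P$.
Denote its class by $w+[j]$. By Lemmas \ref{whitehead} and \ref{hilton} and
Proposition \ref{uniqueness}, this is a well-defined transitive action of $V$
on $\mathcal K$.

Let $e$ be a model lift of a matrix $A$ of odd determinant. On
$H_2(\,\cdot\,;\ZZ_2)=V$, the inclusion $X_j\subset X_{j\circ e}$ induces the
transfer of the covering $\phi_A$, which is $A^{-1}$ modulo $2$. Hence
\begin{equation}\label{affine}
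(w+[j])\circ e=A^{-1}w+[j\circ e].
\end{equation}

(1) Write $[\ell_5\circ e]=w_0+[\ell_5]$. Since $A-I$ is invertible modulo
$2$, the equation $w=A^{-1}w+w_0$ has a solution. Then $w+[\ell_5]$ is fixed
by $e$.

(2) Let $\SL(5,\ZZ)$ act on $\mathcal K$ by $U\cdot[j]=[j\circ e_U^{-1}]$. By
(\ref{affine}), the kernel of the action of $V$ is an invariant subspace. So
$\mathcal K$ is either a point, and we are done, or an affine space over $V$.
In the second case take $[\ell_5]$ as origin. The action is
$U\cdot w=Uw+\delta(U)$ for a cocycle $\delta$, which vanishes on
$G_0=\SL(4,\ZZ)\times1$ by (\ref{fiber}). In particular $\delta$ is
equivariant under conjugation by $G_0$. Write
$V=V'\oplus\langle\varepsilon_5\rangle$ as a $G_0$-module. Let
$N_+\cong\ZZ^4$ be the group of matrices $I+\sum_{i\leq4}a_iE_{i5}$, and let
$N_-$ be its transpose.

On $N_+$, the reduction of $\delta$ modulo $V'$ is a $G_0$-invariant
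homomorphism to $\ZZ_2$, hence zero. So $\delta:N_+\to V'$ is an equivariant
homomorphism, and is either zero or reduction modulo $2$. In the latter case
we move the origin by $\varepsilon_5$. Thus we may assume that $\delta$
vanishes on $G_0$ and $N_+$. On $N_-$, the reduction of $\delta$ modulo
$\varepsilon_5$ is an equivariant homomorphism to $V'$. It is zero, because
the irreducible module $V'$ is not isomorphic to its dual. So
$\delta:N_-\to\langle\varepsilon_5\rangle$ is an invariant homomorphism, and
is zero too. As $N_+$ and $N_-$ generate $\SL(5,\ZZ)$, the origin is fixed.
\end{proof}

For $p=6$ we replace the cocycle argument by counting.

\begin{lemma}\label{count}
If $\SL(6,\ZZ)$ acts on a set with fewer than $256$ elements, then every
point fixed by $\SL(4,\ZZ)\times\SL(2,\ZZ)$ is fixed by $\SL(6,\ZZ)$.
\end{lemma}

\begin{proof}
Let $N\cong\ZZ^4\otimes\ZZ^2$ be either of the two off-diagonal unipotent
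block subgroups. The stabilizer of the point meets $N$ in a subgroup of index
less than $256$, normalized by $\SL(4,\ZZ)\times\SL(2,\ZZ)$. For $k\geq2$ the
group $\SL(k,\ZZ)$ spans the full matrix ring additively. So this subgroup is
$mN$ for some $m\geq1$, and $m^8<256$ gives $m=1$. The two block subgroups
generate $\SL(6,\ZZ)$.
\end{proof}

\begin{prop}\label{six}
For $p\geq6$, $\ell_p\circ e_U\sim\ell_p$ for all $U\in\SL(p,\ZZ)$.
\end{prop}

\begin{proof}
We first prove this for $U=I\oplus U'$ with $U'\in\SL(2,\ZZ)$. We have
$\ell_p=\Psi\circ(\ell_{p-2}\times\id)$, where $\Psi:\RR^p\times T^2\to\RR^n$
is an embedding whose derivative is stably null-homotopic. The same is true
of $\Psi\circ(\id\times U')$. Any two embeddings of $T^2$ in $\RR^n$ are
isotopic, since $n\geq6$. After such an isotopy the two normal framings differ
by a map $T^2\to\SO(p)$. It is stably null-homotopic, hence null-homotopic as
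$p\geq4$. So $\Psi$ and $\Psi\circ(\id\times U')$ are isotopic, which proves
the claim.

Now let $p=6$. We claim that
\begin{equation}\label{htpy}
X_{\ell_6\circ e_U}\relP X_{\ell_6}\qquad\text{for all }U\in\SL(6,\ZZ).
\end{equation}
The matrices with this property form a subgroup containing
$I\times\SL(2,\ZZ)$. So it suffices to treat $U=U'\oplus1$ with
$U'\in\SL(5,\ZZ)$. By Lemma \ref{hilton},
$X_{\ell_5\circ e_{U'}}\relP X_{\ell_5}[\gamma\circ\eta^4]$ for some
$\gamma\in\pi_2$. By Lemmas \ref{poincare} and \ref{spin},
$X_{\ell_6\circ e_U}\relP X_{\ell_6}[\epsilon]$ with
$$\epsilon=s(\gamma\circ\eta^4)+\kappa_0\,\gamma\circ\eta^5
=s(\gamma\circ\eta)\circ\eta^3 .$$
Here we used that $\eta^3\in\pi_6(S^3)$ is a suspension and that $\eta^4=0$ on
$S^3$. By naturality, $s(\gamma\circ\eta)$ is the image of an element of
$\pi_4((S^2)^\sharp)=\pi_4(S^2\vee S^3)$. This group is generated by $\eta^2$
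on $S^2$, by $\eta$ on $S^3$, and by the Whitehead product of the two spheres.
Composition with $\eta^3$ kills the first two generators, and takes the third
into $W_{\ell_6}$ by (\ref{etaW}). Lemma \ref{whitehead} now gives
(\ref{htpy}).

The class of $\ell_6$ is fixed by $\SL(4,\ZZ)\times\SL(2,\ZZ)$, and
reparametrization by $e_U$ respects the relation $\equiv$. By (\ref{htpy}) and
Proposition \ref{uniqueness}, the orbit of $\ell_6$ modulo $\equiv$ has at
most $128$ elements. By Lemma \ref{count} it is a single point. The orbit of
$\ell_6$ modulo $\sim$ therefore has at most $28$ elements, and by the same
lemma it is a single point.

For $p>6$ we use induction. The class of $\ell_p=\sigma_0\ell_{p-1}$ is fixed
by $\SL(p-1,\ZZ)\times1$ and by $I\times\SL(2,\ZZ)$, and these generate
$\SL(p,\ZZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extend}]
Take the core of $\ell_p$ for $p=4$ and $p\geq6$, and the core of the torus
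in Proposition \ref{five} (2) for $p=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\det A\cdot\det(A-I)$ is even, apply Proposition \ref{even}. Suppose it is
odd, so that $p\geq2$. For $p=2,3$ there is no exact realization, by
Proposition \ref{obstruction}. For $p\geq4$ choose a model lift $e$ of $A$. It
is a composition of maps $e_U$ and of cables $b_m$ with $m$ odd. For $p=4$ we
have $\ell_4\circ e\sim\ell_4$ by Proposition \ref{four}. For $p\geq6$ we have
$\ell_p\circ e\sim\ell_p$ by (\ref{fiber}) and Proposition \ref{six}. For
$p=5$, Proposition \ref{five} (1) gives $j$ with $j\circ e\sim j$. In each
case $\phi_A$ is exactly realized.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
The characteristic polynomial of $A$ has no root in $\ZZ_2$, so it is
irreducible modulo $2$. Its roots in the field with $2^p$ elements have order
$2^p-1$, since this number is prime. Hence $\det(A^d-I)$ is even exactly when
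$2^p-1$ divides $d$. Apply Theorem \ref{main} to $A^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
We show that every orientation-preserving homeomorphism $\tau$ of $T^p$
extends over the embedding of Theorem \ref{extend}. After composing with an
element of $\SL(p,\ZZ)$, we may assume that $\tau$ is homotopic to the
identity. For $p+1\geq5$, a self-homotopy equivalence of $T^p\times I$ which
is a homeomorphism on the boundary is homotopic, relative to the boundary, to
a homeomorphism (\cite[Essay V, Appendix C]{KS}). So there is a topological
concordance $C$ from $\tau$ to the identity. On a tubular neighborhood
$T^p\times D^2$, use $\tau\times\id$ where $|z|\leq1/2$, and
$C\times\id_{S^1}$ where $1/2\leq|z|\leq1$. Extend by the identity outside.
\end{proof}

\end{document}
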